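# Gelation in rouleau and bilinear coagulation models: all scaling limits and the shape of large clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco and Kepka proved that gelling solutions of the rouleau coagulation equation with finite fourth moments localize on a ray and become self-similar along it. Assuming only second moments, we find all scaling limits at the gelation time and a necessary and sufficient condition for each. With third moments we prove that the fluctuations around the ray are conditionally Gaussian, and we determine when they degenerate. With fourth moments we obtain the sharp rate for the Laplace transform and pointwise asymptotics for the discrete rouleau model. We work with a class of bilinear models in any dimension.

## 1. Introduction

Franco and Kepka [FK] describe a rouleau by its numbers $z=(z_1,z_2)\in[2,\infty)^2$ of free faces and free wall sites. Two rouleaux $z,z'$ merge into $z+z'+\xi$, where $\xi=(-2,1)$, $(-1,-1)$ or $(0,-2)$. The respective rates are $\alpha_1z_1z_1'$, $\frac{\alpha_2}2(z_1z_2'+z_2z_1')$ and $\alpha_3z_2z_2'$.

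Let $f_t$ be the cluster distribution, $T<\infty$ the blow-up time of its second moments, and $\varepsilon=T-t$. Write $\langle\varphi\rangle_t=\int\varphi\,df_t$, $|\cdot|$ for the $1$-norm and $\|\cdot\|$ for the Euclidean norm. Let $Z_t$ have law $|z|^2f_t(dz)/\langle|z|^2\rangle_t$, and let $\mathsf N$ be a standard normal variable.

### Previous results

The main theorem of [FK] assumes finite fourth moments. It gives $\theta\in\mathbb R_+^2$ and $c_0>0$ such that

$$\varepsilon\langle z^{\otimes2}\rangle_t=\theta^{\otimes2}+O(\varepsilon),\qquad \varepsilon^3\langle z^{\otimes3}\rangle_t=c_0\theta^{\otimes3}+O(\varepsilon),\qquad \langle|z|^4\rangle_t=O(\varepsilon^{-5}),$$

$$\mathrm{Loc}_p(t):=\varepsilon^{2p-3}\Big\langle|z|^p\Big\|\frac z{|z|}-\frac\theta{|\theta|}\Big\|^2\Big\rangle_t=O(\varepsilon)\quad(p=2,3),\qquad \varepsilon^2Z_t\Rightarrow c_0\mathsf N^2\theta .$$

Its proof gives the rate $\varepsilon^{1/10}$ for the Laplace transform of $\varepsilon^2|Z_t|$ on bounded sets. To my knowledge this is the best result for the model.

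For the one-component kernel $xx'$, Menon and Pego found all domains of attraction [MP1] and proved local limit theorems [MP2]. For multicomponent bilinear kernels without shifts $\xi$, Heydecker and Patterson [HP] determined the gelation time and the growth of the gel. Hoogendijk, Kryven and Schenone [HKS] solved the shift-free equation for monodisperse data and proved localization at the large-deviation level.

Generating functions were used for models that consume binding sites by Bertoin [B] and Normand [N]. Localization for non-gelling kernels is proved in [FLNV]. Gaussian composition laws appear in the physics literature for kernels that do not depend on composition; see [KB].

### What is new

1. Well-posedness and localization need only second moments (Theorem 1).
2. We classify all scaling limits and their domains of attraction (Theorem 2). The convergence of [FK] holds if and only if the coordinates that enter the rates have finite third moments.
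3. We resolve the Dirac mass on the ray into a transverse profile, with an exact criterion for nondegeneracy. The bound on $\mathrm{Loc}_3$ improves to $O(\varepsilon^2)$, with its leading coefficient (Theorem 3).
4. The rate $\varepsilon^{1/10}$ improves to the optimal rate $\varepsilon$, and we prove a local limit theorem (Theorem 4).
5. The results cover any number of components. They also cover the state space containing single erythrocytes, an extension that [FK] expect but do not prove (Corollary 5).

The use of regular variation and of complex characteristics follows [MP1, MP2]. The linearization of the Riccati equation is classical and is also used in [FK]. The main new tools are the identity (4.3), which stays regular at the gelation time, and the monotonicity formula (5.3). No result of [FK] is used in the proofs.

## 2. Setting and results

Let $K$ be a symmetric $d\times d$ matrix with nonnegative entries, and let $J$ be the set of indices of its nonzero rows. A bond between sites of types $j$ and $k$ produces the shift

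$$\xi_{jk}=\nu_{jk}-\chi_je_j-\chi_ke_k,\qquad \chi_j\in\{0,1\},\quad \nu_{jk}=\nu_{kj}\in\mathbb R_+^d,\quad|\nu_{jk}|\le\chi_j+\chi_k.$$

The state space $S\subset\mathbb R_+^d$ is closed, and for $z,z'\in S$ we require

$$z_j>0\ \Rightarrow\ z_j\ge\chi_j,\qquad K_{jk}z_jz_k'>0\ \Rightarrow\ z+z'+\xi_{jk}\in S.\tag{2.1}$$

Put $\Delta_{jk}\varphi=\varphi(z+z'+\xi_{jk})-\varphi(z)-\varphi(z')$. A *solution* is a weakly continuous family of finite nonnegative measures on $S$, with locally bounded second moments, such that for all $\varphi\in C_b(S)$

$$\langle\varphi\rangle_t=\langle\varphi\rangle_0+\frac12\int_0^t\sum_{j,k}K_{jk}\iint z_jz_k'\,\Delta_{jk}\varphi\;f_s(dz)f_s(dz')\,ds.\tag{2.2}$$

The rouleau model has $K_{11}=\alpha_1$, $K_{12}=\alpha_2/2$, $K_{22}=\alpha_3$, $\chi=(1,1)$, $\nu_{11}=e_2$ and $\nu_{12}=\nu_{22}=0$. The multicomponent multiplicative kernel is the case $\chi=0$.

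The moments $m=\langle z\rangle_t$ and $M=\langle zz^\top\rangle_t$ obey the closed system

$$\dot m=\tfrac12\sum_{j,k} K_{jk}m_jm_k\xi_{jk},\qquad \dot M=MKM+MA+A^\top M+B,\tag{2.3}$$

where $A_{jl}=\sum_kK_{jk}m_k(\xi_{jk})_l$ and $B=\frac12\sum_{j,k} K_{jk}m_jm_k\xi_{jk}\xi_{jk}^\top$. The first equation preserves $\mathbb R^d_+$ and does not increase $|m|$, so $m$ is analytic on $[0,\infty)$. Let $T$ be the maximal existence time of $M$. Define analytic matrices $V,U$ on $[0,\infty)$ by

$$\dot V=-AV-KU,\qquad\dot U=BV+A^\top U,\qquad V(0)=I,\quad U(0)=M(0).\tag{2.4}$$

By (2.1), the matrix $N=M-\operatorname{diag}(\chi_jm_j)$ of factorial moments of a solution has nonnegative entries.

**Standing assumptions.** The finite measure $f_0$ has finite second moments, $T<\infty$, and

> **(I)** all entries of $N(t_0)$ are positive for some $t_0\in[0,T)$.

For rouleaux, (I) is automatic (Corollary 5). For $\chi=0$ it holds when $K$ is irreducible and all $m_j(0)>0$, since then $M(t)=\sum_nt^n(M(0)K)^nM(0)$ for small $t$.

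Unless stated otherwise, limits are taken as $t\uparrow T$. Positive constants $c,C$ may depend on the model and on $f_0$.

**Theorem 1 (localization).** *There is a unique solution on $[0,T)$. There are $\theta\in(0,\infty)^d$ and $\ell\in\mathbb R_+^d$, with $\theta^\top K\theta=1$ and $\ell_j>0$ exactly for $j\in J$, such that*

$$M=\frac{\theta\theta^\top}\varepsilon+M_1(t),\qquad P:=V^{-1}=\frac{\ell\theta^\top}\varepsilon+P_1(t),\tag{2.5}$$

*where $M_1,P_1$ are analytic on $[0,T]$. In particular $\mathrm{Loc}_2=O(\varepsilon)$.*

Put $a=(1,\dots,1)/|\theta|$, $r(z)=a\cdot z$ and $y(z)=z-r(z)\theta$. Thus $r$ is the coordinate along the ray and $y$ is the transverse part. Let

$$H(x)=\int_{\ell\cdot z\le x}(\ell\cdot z)^3f_0(dz),\qquad\phi(x)=e^{-x}-1+x.$$

If $H(\infty)<\infty$, put $h=U\ell$ and $b_{jk}=\xi_{jk}\cdot V\ell$, and define

$$\kappa=H(\infty)+\int_0^T\sum_{j,k}K_{jk}\big(3h_jh_kb_{jk}+3h_jm_kb_{jk}^2+\tfrac12m_jm_kb_{jk}^3\big)\,dt.\tag{2.6}$$

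We will show that $\kappa>0$. For $w>0$ define

$$\Xi(w)=\begin{cases}\kappa w/2&\text{if }H(\infty)<\infty,\\ w^{-1}\langle(\ell\cdot z)\,\phi(w\,\ell\cdot z)\rangle_0&\text{if }H(\infty)=\infty.\end{cases}$$

**Theorem 2 (all scaling limits).** *The following are equivalent.*

* *For some function $s(t)>0$, $Z_t/s(t)$ converges in law to a limit that is not almost surely $0$.*
* *$H$ is regularly varying at infinity with index $1-\gamma$, for some $\gamma\in(0,1]$.*

*In that case $s$ is asymptotic to a positive multiple of $s_*=1/(\varepsilon\,\Xi^{-1}(\varepsilon))$, which varies regularly in $\varepsilon$ with index $-1-1/\gamma$. Moreover $Z_t/s_*\Rightarrow\mathsf R_\gamma\theta$, where*

$$\mathbb E e^{-\lambda\mathsf R_\gamma}=\frac1{1+(1+\gamma)x^\gamma},\qquad\lambda=x+x^{1+\gamma},\quad x\ge0.$$

*If $H(\infty)<\infty$, then $\varepsilon^2Z_t\Rightarrow\kappa\mathsf N^2\theta$. If $H(\infty)=\infty$, then $\varepsilon^2|Z_t|\to\infty$ in probability.*

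The laws $\mathsf R_\gamma$ are the profiles of [MP1]. For the next results, let

$$\mathcal A=\{z\in\operatorname{supp}f_0:Kz\ne0\}\cup\{-\xi_{jk}:K_{jk}>0\}.$$

**Theorem 3 (transverse profile).** *Suppose that $f_0$ has finite third moments.*

*(a) We have $\varepsilon^3\langle z^{\otimes3}\rangle_t=\kappa\theta^{\otimes3}+O(\varepsilon)$. The limits*

$$\beta=\kappa^{-1}\lim\varepsilon^2\langle r^2y\rangle_t,\qquad\Sigma=\lim\varepsilon\langle r\,yy^\top\rangle_t-\kappa\beta\beta^\top$$

*exist, $\Sigma$ is positive semidefinite, and $\mathrm{Loc}_3=|\theta|(\operatorname{tr}\Sigma+\kappa\|\beta\|^2)\,\varepsilon^2+O(\varepsilon^3)$.*

*(b) Let $\mathsf R=\kappa\mathsf N^2$, and let $\mathsf G$ be an independent centred Gaussian vector with covariance $\Sigma$. Then*

$$\big(\varepsilon^2r(Z_t),\ \varepsilon y(Z_t)\big)\Rightarrow\big(\mathsf R,\ \mathsf R\beta+\sqrt{\mathsf R}\,\mathsf G\big).$$

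*(c) $\Sigma$ has the maximal possible rank $d-1$ if and only if $\mathcal A$ lies in no affine hyperplane.*

When $\Sigma$ has rank $d-1$, let $\mathfrak p$ be the density of $\mathsf R(\theta+\beta)+\sqrt{\mathsf R}\,\mathsf G$. It is positive and continuous on $\{r>0\}$. Put $L_\varepsilon z=\varepsilon^2r(z)\theta+\varepsilon y(z)$.

**Theorem 4 (sharp rate and local limit).** *Suppose that $f_0$ has finite moments of integer order $n\ge4$.*

*(a) We have $\langle|z|^n\rangle_t=O(\varepsilon^{3-2n})$. For $t$ near $T$,*

$$c\,\varepsilon\le\sup_{\lambda\ge0}\Big|\mathbb Ee^{-\lambda\varepsilon^2|Z_t|}-(1+2\kappa|\theta|\lambda)^{-1/2}\Big|\le C\varepsilon .$$

*(b) Suppose also that $2n>d+4$, that $S\subset\mathbb Z^d$ and $\nu_{jk}\in\mathbb Z^d$, and that $\mathcal A-\mathcal A$ generates $\mathbb Z^d$. Then*

$$f_t(\{z\})=(1+o(1))\,\varepsilon^d\,r(z)^{-2}\,\mathfrak p(L_\varepsilon z),$$

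*uniformly over $z\in\mathbb Z^d$ with $L_\varepsilon z$ in any fixed compact subset of $\{r>0\}$.*

**Corollary 5 (rouleaux).** *Consider the rouleau model on $[2,\infty)^2$ or on $S_{\rm d}=\{2,3,\dots\}\times\{0,1,\dots\}$. If $T<\infty$, then (I) holds, so Theorems 1–4 apply.*

*Suppose that $\alpha_1,\alpha_2,\alpha_3>0$ and that $f_0\neq0$ is a measure on $S_{\rm d}$ with finite fourth moments, for example $\delta_{(2,0)}$. Then $T<\infty$. Put $\eta=(-\theta_2,\theta_1)$, $\beta_*=\eta\cdot\beta$ and $\Sigma_*=\eta^\top\Sigma\eta$. Then $\Sigma_*>0$ and, with $r=r(z)$,*

$$f_t(\{z\})=\frac{1+o(1)}{2\pi\sqrt{\kappa\Sigma_*}\;r^3}\exp\Big(-\frac{\varepsilon^2r}{2\kappa}-\frac{(\eta\cdot z-\varepsilon\beta_*r)^2}{2\Sigma_*r}\Big).$$

*For each fixed $L$, this holds uniformly over $z\in S_{\rm d}$ with $L^{-1}\le\varepsilon^2r\le L$ and $\varepsilon|\eta\cdot z|\le L$.*

## 3. Existence and the blow-up of second moments

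**Lemma 6.** *Whether or not $T$ is finite, a solution exists on $[0,T)$, and every solution satisfies (2.3). If $f_0$ has finite moments of integer order $n\ge2$, these stay locally bounded, and (2.2) holds for polynomials of degree at most $n$. Also,*

$$f_t\ge e^{-C(t-s)|z|}f_s\qquad(0\le s\le t<T).\tag{3.1}$$

*Proof.* Let $\varpi=1+|z|$ and $\varpi'=1+|z'|$. In every reaction, $\varpi(z+z'+\xi_{jk})\le\varpi+\varpi'$. If $|D^i\varphi|\le C\varpi^{n-i}$ for $i=0,1,2$, then Taylor's formula gives

$$|\Delta_{jk}\varphi|\le C\varpi\varpi'(\varpi+\varpi')^{n-2}.$$

The bound is uniform over smooth cutoffs of $\varphi$ at scales $L\ge1$. By dominated convergence, such $\varphi$ can be used in (2.2) whenever the $n$th moments are locally bounded. The case $n=2$ gives (2.3).

For $n>2$, let $\Theta(0)=\Theta'(0)=0$ and $\Theta''(x)=\min(x,L)^{n-2}$. The function $\Theta(\varpi)$ has quadratic growth, so it is admissible. Uniformly in $L$,

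$$\Delta_{jk}\Theta(\varpi)\le C\varpi\varpi'\big(\Theta''(\varpi)+\Theta''(\varpi')\big),\qquad x^2\Theta''(x)\le C\Theta(x).$$

Thus $\frac d{dt}\langle\Theta(\varpi)\rangle_t\le C\langle\varpi^2\rangle_t\langle\Theta(\varpi)\rangle_t$. Apply Gronwall's lemma and let $L\to\infty$.

The loss term of (2.2) is $(z^\top Km)f_t$, and $m$ is bounded. Dropping the gain term gives (3.1).

For existence, multiply the kernel by continuous compactly supported cutoffs in $z$ and $z'$. The resulting equation has a bounded kernel, so the usual Picard iteration gives a global nonnegative solution. Uniformly in the cutoff, $\frac d{dt}\langle\varpi^2\rangle\le C\langle\varpi^2\rangle^2$.

Hence, on an interval depending only on $\langle\varpi^2\rangle_0$, these solutions have bounded second moments and are uniformly Lipschitz in total variation. A subsequence converges weakly at every time. The second-moment bound makes $z_jz'_k$ uniformly integrable, so the limit solves (2.2). By (2.3), the construction can be repeated up to time $T$. ∎

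By (3.1) and (I), all entries of $N$ and $m$ are at least $c>0$ on $[t_0,T)$.

**Proof of Theorem 1, except uniqueness.** On $[0,T)$, solve $\dot V=-(KM+A)V$ with $V(0)=I$, and put $U=MV$. This pair solves (2.4). Hence $V$ is invertible and $M=UV^{-1}$ on $[0,T)$, and $M$ and $P$ are meromorphic at $T$. So each $N_{il}$ is asymptotic to a positive multiple of $\varepsilon^{-o_{il}}$, for an integer $o_{il}\ge0$.

*Step 1: pole orders.* Let $\tilde A=A+K\operatorname{diag}(\chi_jm_j)$. Its entries are

$$\tilde A_{jl}=\sum_kK_{jk}m_k(\nu_{jk})_l-\delta_{jl}\chi_j(Km)_j,$$

so its off-diagonal entries are nonnegative. From (2.3), $\dot N=NKN+N\tilde A+\tilde A^\top N+O(1)$. Therefore

$$\dot N_{il}\ge K_{jk}N_{ij}N_{kl}-C(N_{il}+1).$$

Whenever $K_{jk}>0$, it follows that for all $i,l$

$$o_{ij}+o_{kl}\le o_{il}+1,\qquad\text{and}\qquad o_{il}=0\ \Rightarrow\ o_{ij}=o_{kl}=0.\tag{3.2}$$

The choice $(i,l)=(k,j)$ gives $o_{jk}\le1$. The choice $(i,l)=(j,k)$ then gives $o_{jj}+o_{kk}\le2$, and shows that both orders vanish if $o_{jk}=0$.

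The rows of $K$ and $A$ outside $J$ vanish. Thus, given the block $M_{JJ}$, the block $M_{J^cJ}$ solves a linear equation, and $M_{J^cJ^c}$ is then found by integration. Since $T<\infty$, the block $M_{JJ}$ must be unbounded. By Cauchy–Schwarz, so is one of its diagonal entries. Hence $o_{jk}=1$ for some pair with $K_{jk}>0$.

For this pair, the implication in (3.2) with $l=j$ gives $o_{ij}\ge1$ for all $i$. The same implication then gives $o_{il}\ge1$ for all $i,l$. The bound on the diagonal orders and Cauchy–Schwarz now give $o_{il}=1$ for all $i,l\in J$.

*Step 2: the residue.* The matrix $M_*=\lim\varepsilon M_{JJ}$ has positive entries, and (2.3) gives $M_*=M_*K_{JJ}M_*$. So $K_{JJ}M_*$ is idempotent with positive entries. By Perron's theorem it has rank one. Hence $M_*=\theta_J\theta_J^\top$, where $\theta_J$ has positive entries and $\theta_J^\top K_{JJ}\theta_J=1$.

For $i\notin J$, let the row $M_{iJ}$ have pole order $o\ge1$ and leading coefficient $g\ge0$, $g\ne0$. Equation (2.3) gives $o\,g=gK_{JJ}\theta_J\theta_J^\top$. So $g=\theta_i\theta_J^\top$ for some $\theta_i>0$, and $o=1$. For $i,l\notin J$ we then have $\dot M_{il}=\theta_i\theta_l\varepsilon^{-2}+O(\varepsilon^{-1})$. This proves the formula for $M$.

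The components of $y$ are linear forms vanishing at $\theta$. Hence

$$\langle\|y\|^2\rangle_t=O(1),\tag{3.3}$$

which is the bound $\mathrm{Loc}_2=O(\varepsilon)$.

*Step 3: the vector $\ell$.* Put $Y_tv=(V(t)v,U(t)v)$. This map is injective for every $t$, including $T$, because (2.4) is linear. Since $Y_tP=(I,M)$, the matrix $P$ has a simple pole, and $P_*=\lim\varepsilon P$ satisfies $Y_TP_*=(0,\theta\theta^\top)$. Thus $P_*=\ell\theta^\top$ for a vector $\ell$ with

$$Y_T\ell=(0,\theta).\tag{3.4}$$

Put $\ell_t=V(t)\ell$. Its components outside $J$ are constant in time, hence zero. By (2.4), $\ell_t=\varepsilon K\theta+O(\varepsilon^2)$, so the components in $J$ are positive just before $T$. Finally, $-\dot\ell_t=(KN+\tilde A)\ell_t$, and this matrix has nonnegative off-diagonal entries. So these components are positive on all of $[0,T)$. ∎

## 4. An identity that is regular at the gelation time

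Let $\mathbb H=\{\zeta\in\mathbb C^d:\operatorname{Re}\zeta_j\ge0\text{ for all }j\}$. Dot products are bilinear. For $\zeta\in\mathbb H$ define

$$q(t,\zeta)=\langle z(1-e^{-z\cdot\zeta})\rangle_t,\qquad\Phi(\zeta)=M(0)\zeta-q(0,\zeta)=\langle z\,\phi(z\cdot\zeta)\rangle_0 .$$

Then $Dq=\langle zz^\top e^{-z\cdot\zeta}\rangle_t$, and $D\Phi(\zeta)\to0$ as $\zeta\to0$. With $p=m-q$, equation (2.2) gives

$$\partial_t\langle e^{-z\cdot\zeta}\rangle_t=\tfrac12\sum_{j,k} K_{jk}e^{-\xi_{jk}\cdot\zeta}p_jp_k-p^\top Km .$$

In the interior of $\mathbb H$ all terms are holomorphic. Differentiating in $\zeta$ gives

$$\partial_tq+Dq\;\mathcal V^1(t,\zeta,q)=\mathcal V^2(t,\zeta,q),\tag{4.1}$$

$$\mathcal V^1_j=\sum_kK_{jk}\big(e^{-\xi_{jk}\cdot\zeta}p_k-m_k\big),\qquad\mathcal V^2=\tfrac12\sum_{j,k}K_{jk}\xi_{jk}\big(m_jm_k-e^{-\xi_{jk}\cdot\zeta}p_jp_k\big).$$

Regard $\mathcal V=(\mathcal V^1,\mathcal V^2)$ as a vector field in $X=(\zeta,q)$. It is analytic on $[0,T]\times\mathbb C^{2d}$ and vanishes at $X=0$. Its linear part is $(-A\zeta-Kq,\ B\zeta+A^\top q)$, which is the system (2.4).

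Along a characteristic $\dot\zeta=\mathcal V^1(s,\zeta,q(s,\zeta))$, the pair $X(s)=(\zeta(s),q(s,\zeta(s)))$ solves $\dot X=\mathcal V(s,X)$, and

$$-\dot\zeta_j=\sum_kK_{jk}\big\langle z_k\big(1-e^{-(z+\xi_{jk})\cdot\zeta}\big)\big\rangle_s .\tag{4.2}$$

By (2.1), $z+\xi_{jk}+e_j\in\mathbb R^d_+$ when $z_k>0$. Hence $-\operatorname{Re}\dot\zeta_j\ge-C(e^{\operatorname{Re}\zeta_j}-1)$. So a backward characteristic that starts in the interior of $\mathbb H$ stays there as long as it is bounded.

**Lemma 7.** *There are $\delta_0>0$ and analytic maps $\mathcal Z(t,X)=O(|X|)$ and $\mathcal N(t,X)=O(|X|^2)$ on $[0,T]\times\{|X|\le\delta_0\}$ with the following properties. They depend on the solution only through $m(0)$ and $M(0)$. The linear part of $\mathcal Z(t,\cdot)$ sends $Y_tv$ to $v$. If $t<T$, $\zeta\in\mathbb H$ and $X=(\zeta,q(t,\zeta))$ satisfies $|X|<\delta_0$, then $\mathcal Z(t,X)\in\mathbb H$ and*

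$$V^\top(M\zeta-q)=E(t,X):=\Phi(\mathcal Z(t,X))+\mathcal N(t,X).\tag{4.3}$$

*Proof.* For small $X$, let $X(s)=(\zeta(s),q(s))$ solve $\dot X=\mathcal V(s,X)$ with $X(t)=X$. It exists on $[0,t]$, satisfies $|X(s)|\le C|X|$, and depends analytically on $(t,X)$. Put

$$\mathcal I(s)=U(s)^\top\zeta(s)-V(s)^\top q(s),\qquad\mathcal Z=\zeta(0),\qquad\mathcal N=\mathcal I(t)-\mathcal I(0).$$

By (2.4) and the symmetry of $K$ and $B$, the terms of $\dot{\mathcal I}$ that are linear in $X(s)$ cancel. So $\mathcal N=O(|X|^2)$. The linear part of $\mathcal Z$ is as stated because $Y_sv$ solves the linearized equation.

Now let $X=(\zeta,q(t,\zeta))$ with $\zeta$ interior. The backward characteristic from $(t,\zeta)$ coincides with $\zeta(s)$, so it stays small and interior down to $s=0$. Thus $q(0)=q(0,\zeta(0))$ and $\mathcal I(0)=\Phi(\mathcal Z)$. Also $\mathcal I(t)=V^\top(M\zeta-q)$, which proves (4.3). Boundary points follow by continuity. ∎

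**Uniqueness in Theorem 1.** Fix $t<T$ and two solutions, with transforms $q,\tilde q$. The Lipschitz constant of $E$ near $X=0$ tends to $0$. So (4.3) gives $|q-\tilde q|\le\frac12|q-\tilde q|$ for small $\zeta$. By analytic continuation $q=\tilde q$ on $\mathbb H$, so $zf_t=z\tilde f_t$. The total masses agree by (2.2) with $\varphi=1$. ∎

Multiply (4.3) by $P^\top$ and insert (2.5). With the scalar $\sigma=(\theta\cdot\zeta-\ell\cdot E)/\varepsilon$, we obtain the exact system

$$\theta\cdot\zeta=\varepsilon\sigma+\ell\cdot E,\tag{4.4}$$

$$q=\sigma\theta+M_1\zeta-P_1^\top E.\tag{4.5}$$

None of its coefficients is singular at $t=T$.

## 5. Third moments

In this section $f_0$ has finite third moments. Uniformly in $t$,

$$E(t,X)=\tfrac12E_2(t;X,X)+o(|X|^2),$$

where $E_2$ is symmetric, bilinear and analytic in $t\in[0,T]$. For fixed $t<T$, compare the terms of second order in $\zeta$ in (4.3). This gives

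$$\tau_t(v,v',v''):=\big\langle(Vv\cdot z)(Vv'\cdot z)(Vv''\cdot z)\big\rangle_t=v\cdot E_2(t;Y_tv',Y_tv'').\tag{5.1}$$

Thus $\tau_t$ extends analytically to $t=T$. Define $Q(v,v')=\tau_T(\ell,v,v')$. This form is positive semidefinite on $\mathbb R^d$, since $\ell_t\cdot z\ge0$.

**Lemma 8.** *We have $Q(\ell,\ell)=\kappa>0$. If $v\in\mathbb R^d$ and $Q(v,v)=0$, then $z\mapsto V(T)v\cdot z$ is constant on $\mathcal A$.*

*Proof.* Put $v_t=Vv$, $g=Uv=Mv_t$ and $c_{jk}=v_t\cdot\xi_{jk}$. Recall that $h=M\ell_t$ and $b_{jk}=\ell_t\cdot\xi_{jk}$. Write $u=\ell_t\cdot z$ and $x=v_t\cdot z$, with primes for $z'$. By (2.4),

$$(\dot v_t)_j=-\sum_kK_{jk}\langle z_k(x+c_{jk})\rangle_t,$$

and likewise for $\ell_t$.

Differentiate $\tau_t(\ell,v,v)=\langle ux^2\rangle_t$ using (2.2). We abbreviate $b=b_{jk}$ and $c=c_{jk}$. In $\Delta_{jk}(ux^2)$, the terms $x^2(u'+b)+2ux(x'+c)$ and their mirror images cancel against the contributions of $\dot\ell_t$ and $\dot v_t$. What remains is

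$$\frac d{dt}\langle ux^2\rangle_t=\frac12\sum_{j,k} K_{jk}\iint z_jz_k'\Big[u(2x'c+c^2)+u'(2xc+c^2)+b\big((x+x'+c)^2-x^2-x'^2\big)\Big]df_t\,df_t .\tag{5.2}$$

For $v=\ell$, integrating (5.2) over $[0,T]$ shows that $Q(\ell,\ell)$ equals (2.6).

For $t\in[t_0,T)$, put $\bar x_l=g_l/m_l$, which is the mean of $x$ under $z_lf_t/m_l$. Put $x_{jk}=\bar x_j+\bar x_k+c_{jk}$ and

$$W(t)=\sum_l(\ell_t)_l\big\langle z_l(x-\bar x_l)^2\big\rangle_t=\langle ux^2\rangle_t-\sum_l(\ell_t)_l\frac{g_l^2}{m_l}.$$

Then $W\ge0$, and $W(t)\to Q(v,v)$ because $\ell_t\to0$. The bracket in (5.2) is affine in $z$ and in $z'$ separately. So the right side of (5.2) equals

$$\sum_{j,k} K_{jk}h_jm_k(2\bar x_kc_{jk}+c_{jk}^2)+\tfrac12\sum_{j,k} K_{jk}m_jm_kb_{jk}(x_{jk}^2-\bar x_j^2-\bar x_k^2).$$

From (2.4) we have $(\dot\ell_t)_k=-\sum_jK_{jk}(h_j+m_jb_{jk})$ and $\dot g=\frac12\sum_{j,k} K_{jk}m_jm_kx_{jk}\xi_{jk}$. Together with (2.3), these give

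$$\frac d{dt}\sum_l(\ell_t)_l\frac{g_l^2}{m_l}=-\sum_{j,k} K_{jk}(h_j+m_jb_{jk})m_k\bar x_k^2+\frac12\sum_{j,k,l}K_{jk}m_jm_k(\ell_t)_l(\xi_{jk})_l(2\bar x_lx_{jk}-\bar x_l^2).$$

Subtract, and insert $\xi_{jk}=\nu_{jk}-\chi_je_j-\chi_ke_k$. The result is

$$\dot W=\sum_{j,k}K_{jk}(N\ell_t)_jm_k(\bar x_k+c_{jk})^2+\frac12\sum_{j,k,l}K_{jk}m_jm_k(\ell_t)_l(\nu_{jk})_l(x_{jk}-\bar x_l)^2\ \ge0.\tag{5.3}$$

For $v=\ell$ we have $(N\ell_t)_j\to\theta_j>0$ and $\bar x_k+c_{jk}\to\theta_k/m_k(T)>0$. Thus $\dot W>0$ near $T$, and $\kappa>0$.

If $Q(v,v)=0$, then $W\equiv0$ on $[t_0,T)$. The weights $(N\ell_t)_jm_k$ are positive, so (5.3) gives $\bar x_k=-c_{jk}$ whenever $K_{jk}>0$. Hence $\dot v_t=0$ and $v_{t_0}=V(T)v$.

Next, $W(t_0)=0$ says that $x=\bar x_l$ holds $f_{t_0}$-almost everywhere on $\{z_l>0\}$, for each $l\in J$. By (I), any two of these sets overlap in positive measure. So the $\bar x_l$ with $l\in J$ share one value. Since $f_0\ll f_{t_0}$ by (3.1), the function $V(T)v\cdot z$ takes this value on all of $\mathcal A$. ∎

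**Proof of Theorem 3(a).** We have $\langle z^{\otimes3}\rangle_t=\tau_t(P\,\cdot,P\,\cdot,P\,\cdot)$, so (2.5) gives the first claim.

For $\eta$ with $\eta\cdot\theta=0$, put $v_\eta=P_1(T)\eta$. Then $\eta\cdot y=\eta\cdot z$, $P\eta=v_\eta+O(\varepsilon)$ and $\varepsilon Pa=\ell+O(\varepsilon)$. Also $a\cdot y=0$. Hence the limits defining $\beta$ and $\Sigma$ exist, with error $O(\varepsilon)$. They satisfy $a\cdot\beta=0$, $\Sigma a=0$ and

$$\kappa\,\beta\cdot\eta=Q(\ell,v_\eta),\qquad\eta^\top\Sigma\eta=Q(v_\eta,v_\eta)-\kappa(\beta\cdot\eta)^2=Q(\tilde v_\eta,\tilde v_\eta),\tag{5.4}$$

where $\tilde v_\eta=v_\eta-(\beta\cdot\eta)\ell$. So $\Sigma$ is positive semidefinite. Finally, $\mathrm{Loc}_3=\varepsilon^3|\theta|\langle r\|y\|^2\rangle_t$. ∎

## 6. Proof of Theorem 2

We use three standard facts on regular variation [BGT, Chapter 1].

* If $g>0$ is measurable and $g(\varepsilon x)/g(\varepsilon)$ has a finite positive limit as $\varepsilon\to0$ for all $x$ in an interval, then $g$ varies regularly at $0$.
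* The inverse of a continuous increasing function of index $\gamma>0$ has index $1/\gamma$.
* Let $\gamma\in(0,1]$, $\psi(0)=\psi'(0)=0$ and $\psi''(w)=\int e^{-wx}dH(x)$, with $H$ nondecreasing. Then $\psi$ has index $1+\gamma$ at $0$ if and only if $H$ has index $1-\gamma$ at infinity. This combines Karamata's integration and Tauberian theorems with the monotone density theorem.

*Step 1: reductions.* By (3.3), $Z_t/r(Z_t)\to\theta$ in probability. So it suffices to study $r(Z_t)$.

The marginal of $f_t$ on the coordinates in $J$ solves a system of the same type, on the closure of the projection of $S$. It has the same $T$, $\theta_J$, $\ell_J$, $H$ and $\kappa$. By (2.5), the functions $|z|/|\theta|$ and $|z_J|/|\theta_J|$ have $L^2(f_t)$ norms asymptotic to $\varepsilon^{-1/2}$, and their difference has bounded norm. So the two weighted laws are $o(1)$ apart in total variation, and the ratio of the two functions tends to $1$ in probability.

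We may therefore assume that $J=\{1,\dots,d\}$. Then all $\ell_j>0$, and $H(\infty)<\infty$ means that $f_0$ has finite third moments. In that case Lemma 8 gives $\kappa>0$.

The function $\phi(x)/x$ increases strictly from $0$, and $\phi(x)/x^2$ decreases. So $\Xi$ is continuous and strictly increasing, $\Xi(0+)=0$, and $\Xi(w)/w$ is nonincreasing.

*Step 2: the basic asymptotic relation.* Let $w_t(\lambda)=a\cdot q(t,\lambda a)=\langle r(1-e^{-\lambda r})\rangle_t$ for $\lambda\ge0$. By (3.1), $w_t(\lambda)\ge c\min(\lambda,1)$ for $t\ge t_0$. So the inverse function $\Lambda_t$ is defined on $[0,c)$ and satisfies $\Lambda_t(w)\le Cw$. We claim that

$$\Lambda_t(w)=(1+o(1))\,w\,(\varepsilon+\Xi(w))\qquad\text{as }(\varepsilon,w)\to(0,0).\tag{6.1}$$

Take $\lambda=\Lambda_t(w)$ and $\zeta=\lambda a$. Then $|q|=|\theta|w$, so $X=O(w)$ and $E=o(w)$. Equation (4.5) gives $\sigma=w+O(\lambda+|E|)=O(w)$. Then (4.4) gives $\lambda=o(w)$. Therefore $\sigma\sim w$, and by (3.4) and Lemma 7,

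$$X=wY_t\ell+o(w),\qquad\mathcal Z(t,X)=w\ell+o(w).$$

If $H(\infty)<\infty$, then (5.1) and Lemma 8 give $\ell\cdot E\sim\kappa w^2/2$.

Put $\psi(w)=\langle(\ell\cdot z)\phi(w\,\ell\cdot z)\rangle_0$. Since all $\ell_j>0$, we have $z\cdot\mathcal Z=(1+o(1))\,w\,\ell\cdot z$ uniformly in $z\in\mathbb R^d_+$. Since $\phi(x)\le\phi(Lx)\le L^2\phi(x)$ for $L\ge1$, it follows that $\ell\cdot\Phi(\mathcal Z)\sim\psi(w)$. If $H(\infty)=\infty$, then $\psi(w)/w^2\to\infty$ by Fatou's lemma. So $\mathcal N=O(w^2)$ is negligible.

In both cases $\ell\cdot E\sim w\,\Xi(w)$, and (4.4) gives (6.1). In particular $\Lambda_t(w)\ge cw^2$ for small $\varepsilon$ and $w$. Since $w_t$ is increasing and uniformly bounded,

$$w_t(\lambda)\le C\sqrt\lambda\qquad(\lambda\ge0,\ t\text{ near }T).\tag{6.2}$$

*Step 3: rescaling.* Given $s=s(t)$, put $\delta=\langle r^2\rangle_t/s\sim1/(\varepsilon s)$ and

$$F_t(\lambda)=\frac{w_t(\lambda/s)}\delta=\int_0^\lambda\mathbb Ee^{-\lambda'r(Z_t)/s}\,d\lambda'.$$

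If $\delta\to0$, then (6.1) gives, for each $x>0$,

$$F_t^{-1}(x)=s\Lambda_t(\delta x)=(1+o(1))\,x\Big(1+\frac{\Xi(\delta x)}\varepsilon\Big).\tag{6.3}$$

The function $H$ is not identically zero, since otherwise the solution would be stationary. So $w\,\Xi(w)$ is asymptotic to a positive multiple of $\psi(w)$. Hence $H$ has index $1-\gamma$ exactly when $\Xi$ has index $\gamma$.

*Step 4: sufficiency.* Let $\Xi$ have index $\gamma$, and take $s=s_*$. Then $\delta\sim\Xi^{-1}(\varepsilon)$, and (6.3) tends to $x+x^{1+\gamma}$. The concave functions $F_t$ therefore converge to the inverse of this function, and their derivatives converge too. The limiting derivative tends to $1$ at $0$. The continuity theorem for Laplace transforms gives $r(Z_t)/s_*\Rightarrow\mathsf R_\gamma$.

If $H(\infty)<\infty$, then $s_*=\kappa/(2\varepsilon^2)$, and $\mathsf R_1$ has the law of $2\mathsf N^2$. If $H(\infty)=\infty$, take $s=\varepsilon^{-2}$, without assuming regular variation. Then (6.3) tends to infinity for each $x>0$. Hence $F_t\to0$, and $\varepsilon^2r(Z_t)\to\infty$ in probability.

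*Step 5: necessity.* Suppose that $r(Z_t)/s$ has a limit in law that is not almost surely $0$. Then $F_t\to F$, where $F$ is increasing and strictly concave, and $F'(0)=1$. By (6.2), $F_t(1)\le C\varepsilon\sqrt s$. So $s\ge c\varepsilon^{-2}$ and $\delta\to0$. Now (6.3) gives

$$\Xi(\delta x)/\varepsilon\to\Xi_\infty(x):=F^{-1}(x)/x-1\qquad(0<x<F(\infty)).$$

The function $\Xi_\infty$ is positive, continuous and strictly increasing. Inverting, we get $\Xi^{-1}(\varepsilon x')/\delta\to\Xi_\infty^{-1}(x')$ for all $x'$ in an open interval.

Divide these relations for two values of $x'$. It follows that $\Xi^{-1}$ varies regularly. Its index is positive because $\Xi_\infty^{-1}$ is strictly increasing. So $\Xi$ has an index $\gamma>0$, and $\gamma\le1$ because $\Xi(w)/w$ is nonincreasing. By Step 4 and convergence of types, $s/s_*$ tends to a positive constant. ∎

## 7. The transform near the singularity

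Assume that $f_0$ has finite moments of integer order $n\ge3$. For $t<T$ and $\zeta\in\mathbb H$, put

$$\rho=\varepsilon+|\theta\cdot\zeta|^{1/2}+|\zeta|,\qquad\Gamma=\varepsilon^2+2\kappa(\theta+\varepsilon\beta)\cdot\zeta-\kappa\,\zeta^\top\Sigma\zeta .$$

Call a set of pairs $(t,\zeta)$ *regular* if it is stable under $\zeta\mapsto x\zeta$ for $0\le x\le1$, and if $\operatorname{Re}\Gamma>0$ and $|\Gamma|\ge c\rho^2$ at all its points with small $\rho$.

**Proposition 9.** *Uniformly on a regular set, as $\rho\to0$,*

$$Dq=\frac{\theta\theta^\top}{\sqrt\Gamma}+o(\rho^{-1}),\qquad|D^jq|\le C\rho^{1-2j}\quad(1\le j\le n-1).$$

*Here $\sqrt\Gamma$ is the principal root. If $n\ge4$, the error $o(\rho^{-1})$ is $O(1)$.*

*Proof.* Write $\iota$ for any quantity that is $o(1)$, and is $O(\rho)$ if $n\ge4$. Decompose $\zeta=ua+\eta$, where $u=\theta\cdot\zeta$ and $\eta\cdot\theta=0$.

Letting $t\to T$ in $Y_tP\eta=(\eta,M\eta)$ gives $Y_Tv_\eta=(\eta,M_1(T)\eta)$. So, for small $X$, (4.5) becomes

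$$X=Y_Tv+O(\rho^2+|X|^2),\qquad v:=\sigma\ell+v_\eta.\tag{7.1}$$

*Step 1: an a priori bound.* Suppose that $|X|\le\delta_1$, where $\delta_1$ and $\rho$ are small enough. Then (7.1) gives $|X|\le C(|\sigma|+\rho)$. By (5.1),

$$|\ell\cdot E-\tfrac\kappa2\sigma^2|\le\tfrac\kappa4|\sigma|^2+C(\rho|\sigma|+\rho^2).$$

Since $\kappa>0$, (4.4) gives $|\sigma|\le C\rho$, and so $|X|\le C_1\rho$.

The vector $X$ vanishes at $\zeta=0$ and varies continuously along the segment $[0,\zeta]$, on which $\rho$ increases. So if $C_1\rho<\delta_1$, then $|X|$ never reaches $\delta_1$ on the segment. Hence $|X|+|\sigma|\le C\rho$ whenever $\rho$ is small.

*Step 2: a quadratic equation.* Equations (4.4), (5.1) and (7.1) now give

$$u=\varepsilon\sigma+\tfrac12Q(v,v)+\iota\rho^2 .$$

Put $\mathcal D=\varepsilon+Q(\ell,v)=\varepsilon+\kappa\sigma+\kappa\beta\cdot\eta$. Completing the square and using (5.4),

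$$\mathcal D^2=(\varepsilon+\kappa\beta\cdot\eta)^2+2\kappa u-\kappa Q(v_\eta,v_\eta)+\iota\rho^2=\Gamma+\iota\rho^2.$$

On a regular set, $\mathcal D/\sqrt\Gamma$ is continuous along $[0,\zeta]$, equals $1$ at $0$, and has square $1+\iota$. So $\mathcal D=(1+\iota)\sqrt\Gamma$. In particular $|\mathcal D|\ge c\rho$.

*Step 3: first derivatives.* The derivatives of $\Phi$ of orders $1,\dots,n-1$ are bounded and continuous on $\mathbb H$. We may therefore differentiate (4.4) and (4.5) up to $n-1$ times in the interior, and extend the results by continuity. Also $DE=E_2(T;X,\cdot)+\iota\rho=O(\rho)$.

Let a prime denote $\partial/\partial\zeta_k$. Equation (4.5) gives $X'=\sigma'Y_T\ell+O(1+\rho|\sigma'|)$. Hence

$$\ell\cdot E'=\sigma'Q(v,\ell)+\iota\rho\sigma'+O(\rho).$$

By (4.4), $(\mathcal D+\iota\rho)\sigma'=\theta_k+O(\rho)$. Thus $\sigma'=\theta_k/\sqrt\Gamma+\iota/\rho$ and $q'=\sigma'\theta+O(1)$, as claimed.

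*Step 4: higher derivatives.* Let $\partial^j$ be a partial derivative of order $j$, with $2\le j\le n-1$. By the chain rule, $\partial^jE$ is the sum of $DE\,\partial^jX$ and of terms containing $i\ge2$ derivatives of $X$ of total order $j$. By induction, each of the latter is $O(\rho^{i-2j})=O(\rho^{2-2j})$. As in Step 3,

$$\partial^jX=(\partial^j\sigma)Y_T\ell+O\big(\rho|\partial^j\sigma|+\rho^{2-2j}\big),\qquad(\mathcal D+\iota\rho)\,\partial^j\sigma=O(\rho^{2-2j}).$$

This gives $\partial^jX=O(\rho^{1-2j})$. ∎

**Proof of Theorem 3(b).** For purely imaginary $\zeta$ we have $\operatorname{Re}\Gamma\ge\varepsilon^2$. So, for each $L$, the pairs with $\zeta$ imaginary and $\rho\le L\varepsilon$ form a regular set.

Take $\zeta=-\mathrm i(\varepsilon^2\lambda a+\varepsilon\eta)$, with $\lambda\in\mathbb R$ and a real $\eta\perp\theta$ fixed. Proposition 9 gives

$$\mathbb Ee^{-\zeta\cdot Z_t}=\frac{a^\top Dq\,a}{a^\top Ma}\longrightarrow\big(1-2\mathrm i\kappa(\lambda+\beta\cdot\eta)+\kappa\,\eta^\top\Sigma\eta\big)^{-1/2}.$$

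The limit equals $\mathbb E\exp\big(\mathrm i\lambda\mathsf R+\mathrm i\eta\cdot(\mathsf R\beta+\sqrt{\mathsf R}\,\mathsf G)\big)$. The vectors $y$, $\beta$ and $\mathsf G$ lie in $a^\perp$, and every linear form on $a^\perp$ comes from some $\eta\perp\theta$. Lévy's continuity theorem completes the proof. ∎

**Proof of Theorem 3(c).** If $\operatorname{rank}\Sigma<d-1$, then $\eta^\top\Sigma\eta=0$ for some nonzero $\eta\perp\theta$. By (5.4), $Q(\tilde v_\eta,\tilde v_\eta)=0$. Since $V(T)\tilde v_\eta=\eta$, Lemma 8 shows that $\eta\cdot z$ is constant on $\mathcal A$.

Conversely, suppose that $\eta\cdot z=b$ on $\mathcal A$, with $\eta\ne0$. The closed set $S\cap(\{\eta\cdot z=b\}\cup\{Kz=0\})$ satisfies (2.1) and carries $f_0$. By existence and uniqueness it carries every $f_t$.

Since $K\theta\ne0$, localization gives $\mathbb P(KZ_t=0)\to0$. So $\mathbb P(\eta\cdot Z_t=b)\to1$. Part (b) now forces first $\eta\cdot\theta=0$ and then $\eta^\top\Sigma\eta=0$. As also $\Sigma a=0$, the rank is less than $d-1$. ∎

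**Proof of Theorem 4(a).** The moment bound is Proposition 9 at $\zeta=0$.

For $\zeta\in\mathbb R^d_+$ we have $|\zeta|\le C\,\theta\cdot\zeta$, so $\Gamma=\varepsilon^2+2\kappa\,\theta\cdot\zeta+O(\rho^3)$. These points form a regular set. Hence, for small $\rho$,

$$Dq(t,\zeta)=\frac{\theta\theta^\top}{\sqrt{\varepsilon^2+2\kappa\,\theta\cdot\zeta}}+O(1).\tag{7.2}$$

Both $Dq$ and the main term have nonnegative entries that decrease along rays. Both are bounded when $\varepsilon$ is bounded below. So (7.2) holds uniformly for all $t<T$ and all $\zeta\in\mathbb R^d_+$. Taking $\zeta=\lambda\varepsilon^2(1,\dots,1)$ gives the upper bound.

For the lower bound, take $\lambda=L\varepsilon^{-2}$ with $L\ge1$. Since $m$ is bounded,

$$\mathbb Ee^{-L|Z_t|}\le C\varepsilon\langle|z|^2e^{-L|z|}\rangle_t\le C\varepsilon/L.$$

On the other hand, $(1+2\kappa|\theta|\lambda)^{-1/2}\ge c\varepsilon/\sqrt L$. Fix $L$ large. ∎

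## 8. Proof of Theorem 4(b)

Let $g_t(\omega)=\langle r^ne^{-\mathrm i\omega\cdot z}\rangle_t$. We first prove that, for $t$ near $T$,

$$|g_t(\omega)|\le C\big(\varepsilon+|\theta\cdot\omega|^{1/2}+|\omega|\big)^{3-2n}\qquad(\omega\in[-\pi,\pi]^d).\tag{8.1}$$

*Step 1: small frequencies.* Since $\mathcal A-\mathcal A$ generates $\mathbb Z^d$, Theorem 3(c) shows that $\Sigma$ is positive definite on $\theta^\perp$. For $\zeta=\mathrm i(ua+\eta)$, with $u$ and $\eta\perp\theta$ real,

$$\operatorname{Re}\Gamma\ge\varepsilon^2+c|\eta|^2,\qquad|\operatorname{Im}\Gamma|\ge2\kappa|u|-C\varepsilon|\eta|.$$

So the set of all pairs with imaginary $\zeta$ is regular. Proposition 9 gives (8.1) for $|\omega|\le\delta_2$, for some $\delta_2>0$.

*Step 2: aperiodicity.* By (3.1), $f_s\ge\underline f:=e^{-CT|z|}f_{t_0}$ for $s\in[t_0,T)$. With $\cos_+=\max(\cos,0)$, define the continuous function

$$G(\omega)=\sum_{j,k}K_{jk}\int z_k\big(1-\cos_+((z+\xi_{jk})\cdot\omega)\big)\,\underline f(dz).$$

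Suppose that $G(\omega)=0$. Then $\omega\cdot z\equiv-\omega\cdot\xi_{jk}\pmod{2\pi}$ whenever $K_{jk}z_k>0$ and $f_{t_0}(\{z\})>0$. As in Lemma 8, (I) and $f_0\ll f_{t_0}$ imply that $\omega\cdot z$ is constant modulo $2\pi$ on $\mathcal A$. Hence $\omega\in2\pi\mathbb Z^d$.

So $G\ge c$ on a neighbourhood of $\Omega=\{\omega\in[-\pi,\pi]^d:|\omega|\ge\delta_2\}$.

*Step 3: the remaining frequencies.* Let $\omega\in\Omega$. Start a backward characteristic at time $t$ from an interior point of $\mathbb H$ close to $\mathrm i\omega$. Follow it on $[t-\delta_3,t]$, where $\delta_3$ is small and fixed and $t-\delta_3\ge t_0$. Since $|q|\le2|m|$, its speed is bounded, and it stays close to $\mathrm i\omega$.

Put $x(s)=|\operatorname{Re}\zeta(s)|$. When $z_k>0$,

$$\operatorname{Re}e^{-(z+\xi_{jk})\cdot\zeta}\le e^{x}\cos_+\big((z+\xi_{jk})\cdot\operatorname{Im}\zeta\big).$$

Thus (4.2) gives $-\dot x\ge G(\operatorname{Im}\zeta)-Cx\ge c$, and $x(s)\ge c(t-s)$. By (7.2),

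$$|Dq(s,\zeta(s))|\le|Dq(s,\operatorname{Re}\zeta(s))|\le C(t-s)^{-1/2}.$$

This bound is integrable in $s$. Differentiating (4.1) shows that, along the characteristic,

$$\Big|\frac d{ds}Dq\Big|\le C(1+|Dq|)^2\le C(t-s)^{-1/2}(1+|Dq|).$$

At time $t-\delta_3\le T-\delta_3$, all derivatives of $q$ up to order $n-1$ are uniformly bounded, by Lemma 6. Gronwall's lemma therefore bounds $Dq$ on $[t-\delta_3,t]$.

For $j\ge2$, the equation for $D^jq$ along the characteristic is linear. Its coefficients and source are polynomials in lower derivatives, with bounded coefficients. By induction, $D^jq$ is bounded for $j\le n-1$. Letting the starting point tend to $\mathrm i\omega$ gives $|g_t|\le C$ on $\Omega$. This completes the proof of (8.1).

*Step 4: Fourier inversion.* Extend $g_t$ by zero outside $[-\pi,\pi]^d$. For $x\in\mathbb R^d$, put

$$\Pi_t(x)=(2\pi)^{-d}\int_{\mathbb R^d}e^{\mathrm ix\cdot\omega}\,\varepsilon^{2n-3}g_t(L_\varepsilon^\top\omega)\,d\omega .$$

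For $\omega=ua+\eta$ with $\eta\perp\theta$, we have $L_\varepsilon^\top\omega=\varepsilon^2ua+\varepsilon\eta$. By (8.1), the integrand is dominated by $C(1+|u|^{1/2}+|\eta|)^{3-2n}$. This is integrable because $2n-3>d+1$. So the functions $\Pi_t$ are uniformly bounded and equicontinuous.

Since $\det L_\varepsilon=\varepsilon^{d+1}$, Fourier inversion on $\mathbb Z^d$ gives

$$\varepsilon^{d+1}\Pi_t(L_\varepsilon z)=\big(\varepsilon^2r(z)\big)^{n-2}\,\varepsilon\,r(z)^2f_t(\{z\}).\tag{8.2}$$

By Theorem 3(b), the measures $\sum_z\varepsilon^{d+1}\Pi_t(L_\varepsilon z)\delta_{L_\varepsilon z}$ converge vaguely to $r(x)^{n-2}\mathfrak p(x)\,dx$. The cells of the lattice $L_\varepsilon\mathbb Z^d$ have volume $\varepsilon^{d+1}$ and diameter $O(\varepsilon)$. Hence every locally uniform limit point of $\Pi_t$ equals $r^{n-2}\mathfrak p$ on $\{r>0\}$.

By Arzelà–Ascoli, $\Pi_t\to r^{n-2}\mathfrak p$ locally uniformly on that set. Inserting this in (8.2) proves the theorem. ∎

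## 9. Proof of Corollary 5

Both state spaces satisfy (2.1). Since $z_1\ge2$, condition (I) holds as soon as some $f_t$ charges $\{z_2\ge2\}$. For $f_0\ne0$ this is automatic on $[2,\infty)^2$.

On $S_{\rm d}$, suppose that $f_0\neq0$ and that no $f_t$ charges this set. There are two cases.

* If $\alpha_1>0$, testing (2.2) with $\mathbf 1_{\{z_2\ge2\}}$ shows that $f_t$ does not charge $\{z_2=1\}$ either. So $m_2\equiv0$. This contradicts $\dot m_2(0)=\alpha_1m_1(0)^2/2>0$.
* If $\alpha_1=0$, then $M_{12},M_{22}\le|m|$, and $M_{11}$ solves a linear equation with bounded coefficients. So $T=\infty$.

Thus $T<\infty$ implies (I).

Now let all $\alpha_i>0$. The edge count $\varphi=2z_1+z_2-3$ of [FK] is at least $1$ and satisfies $\Delta_{jk}\varphi\in\{0,1\}$. So $\langle\varphi\rangle_t$ is nondecreasing, and $|m|\ge c$. Then

$$\frac d{dt}\langle1\rangle_t=-\tfrac12m^\top Km\le-c',$$

which forces $T<\infty$.

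The vectors $\xi_{11}-\xi_{12}=(-1,2)$ and $\xi_{22}-\xi_{12}=(1,-1)$ generate $\mathbb Z^2$. Hence $\Sigma_*>0$, and Theorem 4(b) applies with $n=4$. The map $z\mapsto(r(z),\eta\cdot z)$ has determinant $1$. In these coordinates,

$$\mathfrak p(x_1,x_2)=\frac1{2\pi\sqrt{\kappa\Sigma_*}\,x_1}\exp\Big(-\frac{x_1}{2\kappa}-\frac{(x_2-\beta_*x_1)^2}{2\Sigma_*x_1}\Big).$$

Substituting $x_1=\varepsilon^2r$ and $x_2=\varepsilon\,\eta\cdot z$ gives the stated formula. ∎
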